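\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\hK}{\widehat K}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inv}{^{-1}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

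\begin{document}

\title{The least number of normal modes in a symplectic stratified space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the least possible number of nonlinear normal modes near a
definite relative equilibrium of a symmetric Hamiltonian system, at an
arbitrary, possibly singular, value of the moment map.

More precisely, on each low energy level of the reduced space the normal
modes correspond bijectively to the critical points of a smooth function on
a compact stratified space built from the Hessian, and every smooth function
occurs. The resulting bound is optimal for every Hessian. In dimension six it
can already be arbitrarily large. The same description holds for a single
resonance on which the Hessian is definite.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find the optimal form of the
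Weinstein--Moser theorem \cite{W1,Ms,W2} for a relative equilibrium of a
Hamiltonian system with symmetry, with no regularity assumption on the moment
map.

Throughout, a Lie group $G$ acts properly on a symplectic manifold $M$ with
an equivariant moment map $\Phi:M\to\fg^*$, and $h$ is an invariant smooth
function. As in \cite{L}, these data form a {\bf symmetric Hamiltonian
system}. We fix a relative equilibrium $m$ and put $\mu=\Phi(m)$. Thus the
image $\bar m$ of $m$ in the reduced space $M_\mu=\Phi\inv(\mu)/G_\mu$ is a
rest point of the flow of the reduced Hamiltonian $h_\mu$. The periodic
orbits of this flow are the relative periodic orbits of $h$ with momentum
$\mu$, taken modulo symmetry. We write $\cN_h(E,P)$ for the space of those
periodic orbits near $\bar m$ which have energy $h(m)+E$ and minimal period
at most $P$. These are the {\bf normal modes}.

Our main result is the following; the remaining notation is explained after
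the statement.

\begin{theorem}\label{main}
Let $m$ be a relative equilibrium of a symmetric Hamiltonian system. Suppose
that the quadratic part $q$ of $h$ on a symplectic slice through $m$ is
positive on the punctured cone $Z\smallsetminus\{0\}$. Then there is a number
$P_0$, depending only on $q$ and the slice representation, with the following
properties.
\begin{enumerate}
\item For every $P\ge P_0$ and all sufficiently small $E>0$, the space
$\cN_h(E,P)$ is homeomorphic to the critical set of a smooth function on the
resonant link $\cL(q)$. In particular there are at least $\nu(q)$ normal
modes of energy $h(m)+E$, where $\nu(q)$ is the least number of critical
points of a smooth function on $\cL(q)$.
\item For every smooth function $f$ on $\cL(q)$ there is an invariant
Hamiltonian $h'$, with the same $2$-jet at $m$ as $h$, such that for every
$P\ge P_0$ and all sufficiently small $E>0$ the space $\cN_{h'}(E,P)$ is
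homeomorphic to the critical set of $f$. In particular the bound $\nu(q)$ is
attained.
\end{enumerate}
\end{theorem}

Let $K$ be the isotropy group of $m$; it is compact. The local normal form of
Marle and of Guillemin and Sternberg (see \cite{BL}) provides a
{\bf symplectic slice} $\Sigma$ through $m$, which is identified with a ball
in a symplectic representation $V$ of $K$. Let $Z\subset V$ be the zero set of
the homogeneous moment map of $V$, and let $V_0=Z/K$. The function $h|_\Sigma$
is critical at the origin, $q$ is the quadratic term of its Taylor series,
and $\phi_t$ denotes the linear flow of $q$. For $\tau>0$ put
\[
Z_\tau=\{z\in Z\mid \phi_\tau z\in Kz\},\qquad
N_\tau=Z_\tau\cap\{q=1\},\qquad \cL_\tau=N_\tau/(K\times\R),
\]
where $\R$ acts by the flow.

The {\bf resonant link} is $\cL(q)=\bigcup_\tau\cL_\tau$. It is the space of
periodic orbits of the linearized reduced system on one energy level. Under
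the hypothesis of Theorem~\ref{main} it is a finite disjoint union of compact
spaces $\cL_\tau$. For $q=\frac12|z|^2$ it is the symplectic link of
\cite{SL,L}. We stratify $\cL_\tau$ by the orbit types of $K\times\R$. A
function on $\cL_\tau$ is {\bf smooth} if its lift to $N_\tau$ extends to a
smooth function on $V$. A point is {\bf critical} if it is critical for the
restriction of the function to the stratum through that point.

If $K$ is trivial, then $\cL(q)$ is a disjoint union of weighted projective
spaces and $\nu(q)=\frac12\dim M_\mu$, so we recover the bound of Weinstein
\cite{W1}. Periodic orbits near symmetric equilibria were studied by
Montaldi, Roberts and Stewart \cite{MRS}. Relative periodic orbits at a
singular value of the moment map were found by Lerman and Tokieda \cite{LT}
when $G_\mu$ is a torus.

For general groups, and $q$ positive definite on all of $V$, the main theorem
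of Lerman \cite{L} gives as a lower bound the Liusternik--Schnirelman category
$\nu_0$ of the union of the closed strata of the symplectic link. Ginzburg
and Lerman \cite{GL} proved existence without the assumption, made in
\cite{L}, that the coadjoint orbit of $\mu$ is locally closed. Both papers
apply smooth perturbation theory to one closed stratum at a time, so they say
nothing about the other strata. Ortega \cite{O} obtained estimates for
prescribed isotropy and nearby momenta under generic conditions on the higher
order terms of $h$. This leaves a natural question:
\begin{itemize}
\item How many normal modes, in all strata together, are forced by the
Hessian alone?
\end{itemize}
By Theorem~\ref{main} the answer is exactly $\nu(q)$. The optimality refers
to orbits whose periods stay bounded as $E\to0$; the Hamiltonian $h'$ may
have further orbits whose periods tend to infinity.

Moser \cite{Ms} showed that in the smooth case the Hessian need only be
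definite on one resonance space. The same is true here. In the next statement
the linearization may have hyperbolic, nilpotent and indefinite parts.

\begin{theorem}\label{moser}
Let $m$ be a relative equilibrium and let $\tau>0$. Suppose only that $q$ is
positive on $Z_\tau\smallsetminus\{0\}$. Then there are $\rho>0$ and a
neighborhood $\mathcal U$ of $\bar m$ with the following property. For all
sufficiently small $E>0$, the periodic orbits of $h_\mu$ in $\mathcal U$ which
have energy $h(m)+E$ and a period in $(\tau-\rho,\tau+\rho)$ form a space
homeomorphic to the critical set of a smooth function on $\cL_\tau$. Every
smooth function on $\cL_\tau$ occurs for some invariant Hamiltonian with the
same $2$-jet at $m$.
\end{theorem}

The proof follows the outline of the averaging method of Moser, Weinstein and
Bottkol \cite{Ms,W2,Bo}. The new ingredient is an estimate,
Lemma~\ref{key}, which allows the method to be carried out on all strata at
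once. The first step in the proof of that lemma is a form of the known uniform
bound for weighted least squares problems \cite{St}.

The paper closes with Proposition~\ref{last}, which estimates $\nu(q)$. One
always has $\nu(q)\ge\nu_0$ and $\nu(q)\ge\frac12\dim V_0$. Neither
inequality is close to the truth in general: there are slices with
$\dim V_0=6$ and $\nu_0=1$ for which $\min_q\nu(q)$ is arbitrarily large.

\section{Proof of Theorem~\ref{main}}

We begin by passing to the slice. A neighborhood of $G\cdot m$ is modeled on
$G\times_K((\fg_\mu/\fk)^*\times V)$. The inclusion of $\Sigma$ identifies a
neighborhood of the vertex of $V_0$ with a neighborhood of $\bar m$ in
$M_\mu$, and it identifies the reduced flow of $h|_\Sigma$ with the flow of
$h_\mu$; see \cite[Theorem~15]{BL} and, for arbitrary $\mu$,
\cite[Section~2]{GL}. The model also shows that a $K$-invariant function on
$V$ with zero $2$-jet at $0$ agrees near $0$ with the restriction of a
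$G$-invariant function on $M$ with zero $2$-jet at $m$. We may therefore
assume that $M=V$, $G=K$, $m=0$, $h(0)=0$ and $dh(0)=0$, and that $h-q$ has
compact support.

Our sign convention is $dh(x)v=\omega(v,X_h(x))$. Thus $\phi_t=e^{tA}$, with
\[
q(x)=\tfrac12\omega(x,Ax),\qquad
\Phi^\eta(x)=\tfrac12\omega(x,\eta x)\quad(\eta\in\fk).
\]
Put $h_\eps(x)=\eps^{-2}h(\eps x)$. This is smooth in $(\eps,x)$, and
$h_0=q$. Let $X_\eps$ be its Hamiltonian vector field. The map
$x\mapsto\eps x$ carries trajectories of $X_\eps$ on $\{h_\eps=1\}$ to
trajectories of $X_h$ on $\{h=\eps^2\}$. Both theorems of the introduction
will follow from the next one.

\begin{theorem}\label{linear}
Suppose that $q$ is positive on $Z_\tau\smallsetminus\{0\}$. Write $N=N_\tau$,
and let $\iota:N\to V$ be the inclusion. For small $\eps>0$ there are a
$K$-equivariant map $u_\eps:N\to V$, a $(K\times\R)$-invariant function
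$\lambda_\eps$ on $N$, and a set $\cC_\eps\subset N$ which is the preimage of
the critical set of a smooth function on $\cL_\tau$, such that
$u_\eps\to\iota$ and $\lambda_\eps\to1$ in the Lipschitz norm as $\eps\to0$,
and the following hold.
\begin{enumerate}
\item[(a)] If $z\in\cC_\eps$, then the curve
$t\mapsto u_\eps(\phi_{t/\lambda_\eps(z)}z)$ lies in $Z\cap\{h_\eps=1\}$ and
projects to a trajectory of the reduced flow of $h_\eps$.
\item[(b)] Suppose that $x_n\to0$ in $Z\smallsetminus\{0\}$, that
$t_n\to\tau$, and that the time $t_n$ map of $h$ takes $x_n$ into $Kx_n$.
Then for large $n$ we have $h(x_n)=\eps_n^2$ with $\eps_n>0$, and
$x_n\in\eps_nu_{\eps_n}(\cC_{\eps_n})$.
\item[(c)] For every smooth function $f$ on $\cL_\tau$ there is an invariant
$h$ with quadratic part $q$ for which $\cC_\eps$ is the preimage of the
critical set of $f$ for all small $\eps$.
\end{enumerate}
\end{theorem}

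The idea is to look for $u_\eps$ among the equivariant Lipschitz maps, asking
that it carry the linear flow to the flow of $h_\eps$ up to a change of speed,
a drift along the $K$-orbits, and an error $\delta$. The drift is a function
with values in $\fk$. It may be discontinuous where the isotropy group jumps,
but its action on $V$ turns out to be Lipschitz. The implicit function
theorem then applies, and $\delta$ is approximately the Hamiltonian vector
field of the averaged action.

\subsection*{The structure of $\cL_\tau$}

\begin{lemma}\label{W}
There is a symplectic subspace $W\subset V$, invariant under $K$ and $A$, on
which $\phi_t$ is bounded and which contains $\ker(\phi_\tau-k)$ for all
$k\in K$. If $q$ is positive on $Z\smallsetminus\{0\}$, then one $W$ serves
for all $\tau$, and it contains $Z$.
\end{lemma}

\begin{proof}
Let $W$ be the span of the kernels. It is invariant under $K$ and $A$, and
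the flow is bounded on it. The radical $W\cap W^\omega$ is invariant too, so
$\Phi$ and $q$ vanish on it. By boundedness there is a projection of $W$ onto
the radical which commutes with $K$ and the flow. If the radical were
nonzero, projecting a suitable kernel would give a nonzero vector of $Z_\tau$
with $q=0$. Hence $W$ is symplectic.

For the second claim let $W$ consist of all vectors with bounded trajectory.
It contains $Z$, because $q$ is conserved and is proper on $Z$. Its radical
lies in $Z\cap\{q=0\}=\{0\}$.
\end{proof}

The closure $T$ of $\{\phi_t|_W\}$ is a torus, and $\hK=K\times T$ acts on
$W$. Choose a $K$-invariant compatible complex structure $J$ which preserves
$W$ and $W^\omega$ and commutes with $T$ on $W$. Put
$\la x,y\ra=\omega(x,Jy)$, and let $x_W$ denote the component of $x$ in $W$.
We identify $\fk$ with $\fk^*$ by an invariant inner product for which
$|\eta x|\le|\eta||x|$.

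The set $N$ is a compact subset of $W$. For $z\in N$ we have
\begin{equation}\label{transverse}
\omega(z,Az)=2,\qquad\omega(z,\fk z)=0.
\end{equation}
In particular $Az\notin\fk z$. The set $K\phi_\R z=K\phi_{[0,\tau]}z$ is
compact, so it equals $\hK z$, and its tangent space at $z$ is
$\fk z+\R Az$. Moreover $\hK_z$ is the closure of the image of the isotropy
group of $z$ in $K\times\R$. So the strata of $\cL_\tau$ are given by the
orbit types of $\hK$, which are finite in number.

By averaging, a smooth function on $\cL_\tau$ is induced by a $\hK$-invariant
smooth function $f$ on $W$. Near $z$, the points of $N$ with isotropy group
$\hK_z$ form a manifold. Its tangent space consists of the $\hK_z$-fixed
vectors which are $\omega$-orthogonal to $\fk z+\R Az$ (see \cite{SL}).
Therefore
\begin{equation}\label{crit}
z\text{ is critical for }f\iff X_f(z)\in\fk z+\R Az.
\end{equation}
A generic linear combination of generators of the ring of invariant
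polynomials is a Morse function on every stratum. Its critical set is
semialgebraic, hence finite. So there are smooth functions with finitely many
critical points.

If $z\in N$ and $\phi_\tau z=kz$, then $k$ normalizes $K_z$, and the coset
$kK_z$ is determined by $\hK_z$. We will twice use the following consequence.
As $z$ ranges over $N$,
\begin{equation}\label{finite}
\phi_{-\tau}k|_{V^{K_z}}\text{ and }\Ad_k|_{\fk^{K_z}}
\text{ fall into finitely many conjugacy classes.}
\end{equation}

\subsection*{An estimate which is uniform across the strata}

Let $\cH$ be an $L^2$ space of $V$-valued functions, with $K$ acting on the
values; the case $\cH=V$ is allowed. For $z\in V$ and $y\in\cH$ let
$[y]_z\in[0,\infty]$ be the least constant such that
$|\eta y|\le[y]_z|\eta z|$ for all $\eta\in\fk$. An equivariant Lipschitz map
$y$ satisfies $[y(z)]_z\le\Lip(y)$. If $[y]_z$ and $[y']_z$ are finite, there
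is a unique $b=B_z(y,y')\in\fk_z^\perp$ with
\begin{equation}\label{B}
\la bz,\eta z\ra=\la\eta y,y'\ra\qquad\text{for all }\eta\in\fk.
\end{equation}

\begin{lemma}\label{key}
There is a constant $C$, depending only on the representation, such that:
\begin{enumerate}
\item[(i)] $b=B_z(y,y')$ satisfies $|b|+[bz]_z\le C[y]_z[y']_z$;
\item[(ii)] if $y,y'$ are equivariant Lipschitz maps from an invariant subset
of $V$ to $\cH$, then $z\mapsto B_z(y(z),y'(z))z$ is Lipschitz with constant
$C\Lip(y)\Lip(y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $[y]_z,[y']_z\le1$. We first bound $|b|$. Let $\fs$ be
a maximal abelian subalgebra containing $b$. All such subalgebras are
conjugate, so constants depending on $\fs$ are harmless. Write
$z=\sum z_\alpha$ according to the weights $\alpha$ of $\fs$ on $V$.

Choose weights $\alpha_1,\dots,\alpha_r$ one after another, so that
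$m_j=|z_{\alpha_j}|$ is maximal among the weights outside the span of
$\alpha_1,\dots,\alpha_{j-1}$. Stop when the span contains every $\alpha$
with $z_\alpha\ne0$. Choose $\eta_j\in\fs$ with
$\alpha_i(\eta_j)=\delta_{ij}$. They can be taken from a finite list which
does not depend on $z$.

If $\alpha(\eta_j)\ne0$, then $|z_\alpha|\le m_j$. Hence the matrix
\[
g_{jl}=\la\eta_jz,\eta_lz\ra=\sum_\alpha\alpha(\eta_j)\alpha(\eta_l)|z_\alpha|^2
\]
satisfies $|g_{jl}|\le Cm_j^2$. Also $g\ge\operatorname{diag}(m_j^2)$ as
quadratic forms, so $\det g\ge\prod m_j^2$. The nonzero eigenvalues of
$\eta_j$ are bounded away from zero, so
\[
|\la\eta_jy,y'\ra|\le C|\eta_jy||\eta_jy'|\le Cm_j^2 .
\]
The element $b'=\sum\alpha_l(b)\eta_l$ satisfies $b'z=bz$, and \eqref{B}
gives $\sum_lg_{jl}\alpha_l(b)=\la\eta_jy,y'\ra$. Divide the $j$th equation
by $m_j^2$. The new system has bounded coefficients, a bounded right-hand
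side, and determinant at least $1$. By Cramer's rule $|b'|\le C$. Since
$b\perp\fk_z$, we get $|b|\le|b'|\le C$.

Next we bound $[bz]_z$. The identity component of $K_z$ fixes $y$ and $y'$,
and hence fixes $b$. So $S(\eta z)=[\eta,b]z$ defines an operator $S$ on
$\fk z$, and its eigenvalues are imaginary. Replacing $\eta$ by
$[\zeta,\eta]$ in \eqref{B} gives
\[
\la\eta bz,\zeta z\ra-\la\zeta bz,\eta z\ra
=\la\zeta y,\eta y'\ra-\la\eta y,\zeta y'\ra .
\]
The right-hand side is at most $2|\eta z||\zeta z|$ in absolute value. Since
$\eta bz=S(\eta z)+b\eta z$ and $|b|\le C$, it follows that $S-S^*$ is
bounded by a constant. In the Hilbert--Schmidt norm,
\[
\|S+S^*\|^2-\|S-S^*\|^2=4\operatorname{tr}S^2\le0 .
\]
Hence $S$ is bounded, and $|\eta bz|\le C|\eta z|$.

(ii) Assume that both Lipschitz constants are at most $1$. Take points
$z_1,z_2$ at distance $d$, and use subscripts for values at these points. Put
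$\eta=b_1-b_2$. Then \eqref{B} gives
\begin{align*}
|\eta z_1|^2={}&\la\eta y_1,y_1'-y_2'\ra-\la y_1-y_2,\eta y_2'\ra\\
&-\la b_2(z_1-z_2),\eta z_1\ra+\la\eta b_2z_2,z_1-z_2\ra .
\end{align*}
By (i) this is at most $Cd(|\eta z_1|+|\eta z_2|)\le Cd(2|\eta z_1|+Cd)$.
Thus $|\eta z_1|\le Cd$, and so $|b_1z_1-b_2z_2|\le Cd$.
\end{proof}

We introduce three Banach spaces. The space $\cE$ consists of the
$K$-equivariant Lipschitz maps $N\to V$. The space $\cF$ consists of the
$\hK$-invariant Lipschitz functions on $N$. The space $\cB$ consists of the
bounded, $K$-equivariant, $T$-invariant maps $b:N\to\fk$ with
$b(z)\perp\fk_z$ and $b\iota\in\cE$; its norm is $\sup|b|+\Lip(b\iota)$.
Elements of $\cB$ need not be continuous. Nevertheless the pointwise product
$\cB\times\cE\to\cE$ is a bounded bilinear map, because
\[
|(b_1-b_2)y_1|\le\Lip(y)\,|(b_1-b_2)z_1|
\le\Lip(y)\big(|b_1z_1-b_2z_2|+|b_2||z_1-z_2|\big).
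\]

For a continuous function $g$ on $N$ put
$\overline g(z)=\int_Tg(\theta z)\,d\theta$. This is also the long-time mean
of $g(\phi_tz)$. Apply Lemma~\ref{key} with $\cH=L^2(T,V)$ to the maps
$z\mapsto(\theta\mapsto y(\theta z))$, $y\in\cE$. We obtain a bounded
bilinear map $\beta:\cE\times\cE\to\cB$ characterized by
\[
\la\beta(y,y')(z)\,z,\eta z\ra=\overline{\la\eta y,y'\ra}(z)
\qquad\text{for all }\eta\in\fk .
\]

\subsection*{The bifurcation equation}

For $y\in\cE$ put
\[
(R_ty)(z)=\phi_{-t}y(\phi_tz),\qquad
(\Pi y)(z)=\int_T\theta\inv y(\theta z)_W\,d\theta,
\]
and let $Dy=\frac{d}{dt}\big|_{t=0}R_ty$ when this derivative exists
pointwise. The operator $\Pi$ is a bounded projection onto the space of
$\hK$-equivariant Lipschitz maps $N\to W$, and $\Pi R_t=\Pi$.

\begin{lemma}\label{green}
There is a bounded operator $\Gamma$ on $\cE$ with $D\Gamma=1-\Pi$ and
$\Pi\Gamma=\Gamma\Pi=0$.
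\end{lemma}

\begin{proof}
Let $\phi_\tau z=kz$, and let $g_z$ be the restriction of $\phi_{-\tau}k$ to
$V^{K_z}$. Then $(R_\tau^ny)(z)=g_z^ny(z)$. The operator $g_z$ is unitary on
the part of $V^{K_z}$ in $W$, and it does not have the eigenvalue $1$ on the
part in $W^\omega$. By \eqref{finite} there is a single polynomial $r_0$ with
$r_0(1)=1$ such that $r_0(g_z)$ is a projection onto $\ker(g_z-1)$ for every
$z$. Write $1-r_0(s)=(s-1)r_1(s)$.

The map $y_0=r_0(R_\tau)y$ takes values in $W$ and is fixed by $R_\tau$.
Hence $\frac1\tau\int_0^\tau R_ty_0\,dt=\Pi y$. Put
\[
\Gamma_0y=r_1(R_\tau)\int_0^\tau R_ty\,dt
+\frac1\tau\int_0^\tau\Big(t-\frac\tau2\Big)R_ty_0\,dt ,
\]
where the integrals are taken pointwise. The operator $D$ takes the first
term to $y-y_0$ and the second to $y_0-\Pi y$. So
$\Gamma=(1-\Pi)\Gamma_0(1-\Pi)$ has the required properties.
\end{proof}

Our unknowns are $w\in\ker\Pi$, $a,\xi\in\cB$ and $c,\lambda\in\cF$. Set
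\[
u=(1+c)\iota+Ja\iota+w,\qquad \Theta=\lambda X_\eps(u)+\xi u-Au,
\]
and consider the system
\begin{equation}\label{system}
\begin{gathered}
w-\Gamma\Theta=0,\qquad\overline{\omega(\iota,\Theta)}=0,\qquad
\beta(\iota,\Theta)=0,\\
\beta(u,Ju)=0,\qquad\overline{h_\eps(u)}=1 .
\end{gathered}
\end{equation}
Composition with a smooth map is a smooth operation on Lipschitz maps. So the
left-hand sides define a smooth map into
$\ker\Pi\times\cF\times\cB\times\cB\times\cF$.

For $\eps=0$ there is the solution $w=0$, $a=\xi=0$, $c=0$, $\lambda=1$. At
this solution $\dot\Theta=\dot\lambda A\iota+\dot\xi\iota$, which lies in the
image of $\Pi$. By \eqref{transverse}, the linearizations of the five
left-hand sides are
\[
\dot w,\qquad2\dot\lambda,\qquad\dot\xi+\beta(\iota,\dot\lambda A\iota),\qquad
-2\dot a,\qquad2\dot c+\omega(J\dot a\iota,A\iota).
\]
This triangular operator is invertible. By the implicit function theorem, for
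small $\eps$ the system has a unique solution near the given one. It defines
$u=u_\eps$ and $\lambda=\lambda_\eps$. Note that $u$ is injective, since
$\Lip(u-\iota)<1$.

Put $\delta=-\Pi\Theta$; this is a $\hK$-equivariant map $N\to W$. Fix
$z\in N$, let $p(t)=u(\phi_tz)$, and evaluate $\lambda$, $\xi$ and $\delta$
at $z$. Since $\Phi^\eta(x)=\frac12\la\eta x,Jx\ra$, the system
\eqref{system} gives
\begin{gather}
\dot p=\lambda X_\eps(p)+\xi p+\phi_t\delta,\label{ode}\\
\omega(z,\delta)=0,\qquad\delta\perp\fk z,\label{perp}\\
\overline{\Phi(u)}=0,\qquad\overline{h_\eps(u)}=1.\label{means}
\end{gather}
We define $\cC=\cC_\eps=\{z\in N\mid\delta(z)=0\}$.

\begin{proof}[Proof of Theorem~\ref{linear}(a)]
If $\delta(z)=0$, then $p(t)=e^{t\xi}\gamma(\lambda t)$ for a trajectory
$\gamma$ of $X_\eps$. So $h_\eps(p)$ is constant, and it equals $1$ by
\eqref{means}. Also $\Phi(p(t))=e^{t\ad\xi}\zeta$, where
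$\zeta=\Phi(u(z))$.

Let $\phi_\tau z=kz$. Then $p(\tau)=kp(0)$, so
$e^{\tau\ad\xi}\zeta=\Ad_k\zeta$. Both $\zeta$ and $\xi$ lie in $\fk^{K_z}$,
and $\Ad_k\xi(z)=\xi(\phi_\tau z)=\xi(z)$. Decompose $\zeta$ into joint
eigenvectors of the commuting operators $\Ad_k$ and $\ad\xi$. By
\eqref{finite}, the eigenvalues of $\Ad_k$ on $\fk^{K_z}$ other than $1$ stay
a fixed distance from $1$, while $\xi$ is uniformly small. It follows that
$[\xi,\zeta]=0$. Thus $\Phi(p)$ is constant, and it vanishes by
\eqref{means}.
\end{proof}

\subsection*{The action}

For $z\in N$ let $F(z)$ be the long-time mean of $\frac12\omega(p,\dot p)$,
where $p(t)=u(\phi_tz)$. By \eqref{ode}, $F\in\cF$. Put
$\ell=\Lip(\Pi u-\iota)$; it tends to $0$ with $\eps$.

\begin{lemma}\label{action}
For $z,z'\in N$,
\[
|F(z')-F(z)-\omega(z'-z,\delta(z))|\le\ell\,|z'-z||\delta(z)|+C|z'-z|^2 .
\]
Moreover $F(\cC)$ has measure zero.
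\end{lemma}

\begin{proof}
Let $e(t)=u(\phi_tz')-u(\phi_tz)$. Since $T$ acts by isometries, $e$ and
$\dot e$ are $O(|z'-z|)$, uniformly in $t$. Integration by parts shows that
$F(z')-F(z)$ is the mean of $\omega(e,\dot p)+\frac12\omega(e,\dot e)$.

Substitute \eqref{ode} for $\dot p$. Up to $O(|e|^2)$, the first two terms
contribute
\[
\lambda\big(h_\eps(p+e)-h_\eps(p)\big)+\Phi^\xi(p+e)-\Phi^\xi(p),
\]
where $\lambda$ and $\xi$ are evaluated at $z$. This has mean zero by
\eqref{means}. The mean of $\omega(e,\phi_t\delta)$ is
$\omega(\Pi u(z')-\Pi u(z),\delta(z))$. The inequality follows.

Now let $\gamma$ denote the trajectory of $X_\eps$ starting at $x$, and
consider the smooth function
\[
(x,t,k)\mapsto\int_0^t\big(\tfrac12\omega(\gamma,\dot\gamma)-h_\eps(\gamma)+1\big)\,ds
+\tfrac12\omega(\gamma(t),kx)
\]
on $V\times\R\times K$. At a point where $\gamma(t)=kx$, its derivative in
$x$ vanishes, its derivative in $t$ is $1-h_\eps(x)$, and its derivative in
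$k$ is $\Phi(x)$. By Theorem~\ref{linear}(a), each $z\in\cC$ gives a critical
point with $x=u(z)$ and $t=\lambda(z)\tau$. The critical value is
$\tau F(z)$, because $\omega(p,\xi p)=0$. Sard's theorem finishes the proof.
\end{proof}

The function $F$ is only Lipschitz. We replace it by a smooth one, using a
standard method for smoothing Lyapunov functions (compare \cite{FP}).

\begin{lemma}\label{smooth}
For small $\eps$, the set $\cC$ is the critical set in $N$ of a smooth
$\hK$-invariant function on $W$.
\end{lemma}

\begin{proof}
For $z\in N\smallsetminus\cC$ put $v=-J\delta-\frac12\la\delta,Az\ra z$. This
vector is fixed by $\hK_z$. By \eqref{transverse} and \eqref{perp}, it is
$\omega$-orthogonal to $\fk z+\R Az$, and $\omega(v,\delta)=|\delta|^2$. By
the slice theorem, $v=X_g(z)$ for some $\hK$-invariant smooth function $g$ on
$W$. Since $|v|\le C|\delta|$, for small $\eps$ we have
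$\omega(X_g,\delta)>\ell|X_g||\delta|$ at $z$, and hence on an invariant
neighborhood of $z$ in $N\smallsetminus\cC$.

Multiply countably many such fields $X_g$ by invariant cutoff functions and
by small constants, and add them. We get a compactly supported smooth
equivariant vector field $Y$ on $W$ which annihilates $\Phi$ and $q$,
vanishes on $\cC$, and satisfies
\[
\omega(Y,\delta)>\ell|Y||\delta|\quad\text{on }N\smallsetminus\cC .
\]
Its flow $\psi_s$ preserves $\Phi$, $q$ and the isotropy groups, so it
preserves $N$. By Lemma~\ref{action}, $F$ increases along $\psi_s$ at a rate
at least $\omega(Y,\delta)-\ell|Y||\delta|$. This is a continuous function
which is positive off $\cC$.

Fix $z\in N\smallsetminus\cC$. The compact set $F(\cC)$ has measure zero, so
there are $s$ and a compact interval $I$, centered at $F(\psi_sz)$, which is
disjoint from $F(\cC)$. Let $F_0$ be a smooth invariant function which
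approximates $F$ uniformly on $N$, and put
$F_1=\frac1\sigma\int_0^\sigma F_0\circ\psi_r\,dr$. Then
$YF_1=(F_0\circ\psi_\sigma-F_0)/\sigma$. Choosing first $\sigma$ small and
then $F_0$ close to $F$, we make $F_1$ as close to $F$ as we like, with
$YF_1>0$ on $F\inv(I)$.

Let $\chi$ be a smooth nondecreasing function whose derivative is supported
in the middle third of $I$ and is positive near the center. Then
$f_z=\chi\circ F_1\circ\psi_s$ satisfies $Yf_z\ge0$ on $N$, $Yf_z(z)>0$, and
$df_z=0$ along $\cC$. A countable sum $f$ of such functions, with small
positive coefficients, has $df=0$ along $\cC$ and $Yf>0$ on
$N\smallsetminus\cC$. Since $Y$ is $\omega$-orthogonal to $\fk z+\R Az$, the
lemma follows from \eqref{crit}.
\end{proof}

\subsection*{There are no other normal modes}

\begin{proof}[Proof of Theorem~\ref{linear}(b)]
It is enough to prove the claim along a subsequence. Every limit point of
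$x_n/|x_n|$ lies in $Z_\tau$. Hence $h(x_n)=\eps_n^2$ is positive and
comparable to $|x_n|^2$. Let $\gamma_n$ be the trajectory of $X_{\eps_n}$
starting at $x_n/\eps_n$, and write $\gamma_n(t_n)=k_n\gamma_n(0)$. We may
assume that $\gamma_n(0)$ converges to a point of $N$ and that $k_n\to k$.

Let $H$ be the centralizer of $k$ in $K$. The map
$(g,\zeta)\mapsto ge^\zeta kg\inv$ from $K\times\fh$ to $K$ is a submersion
at $(1,0)$. So, after moving $x_n$ within its $K$-orbit, we have
$k_n=e^{-\tau\xi'}k$ with $\xi'\in\fh$ and $\xi'=o(1)$. Here and below the
index $n$ is suppressed, and $o(1)$ refers to $n\to\infty$. Put
$\lambda'=t_n/\tau$ and $p'(t)=e^{t\xi'}\gamma(\lambda't)$. Then
\begin{equation}\label{given}
\dot p'=\lambda'X_\eps(p')+\xi'p',\qquad\Phi(p')=0,\qquad h_\eps(p')=1 .
\end{equation}
The curve $p'$ belongs to the space $\Lambda$ of continuous curves with
$y(t+\tau)=ky(t)$, which we equip with the supremum norm $\|\cdot\|$.

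Let $W_k=\ker(\phi_\tau-k)$. For $y\in\Lambda$, the long-time mean $x$ of
$\phi_{-t}y(t)_W$ lies in $W_k$; put $(Qy)(t)=\phi_tx$. The operator
$D=\frac d{dt}-A$ on $\Lambda$ is Fredholm of index zero. The operator $Q$ is
a projection onto its kernel, and $QD=0$. So $D$ is invertible on $\ker Q$,
and $0$ is an isolated point of the spectrum of $D$ with spectral projection
$Q$. Write $p'(t)=\phi_tx+w'(t)$ with $Qw'=0$.

\smallskip
\emph{Step 1: there is $z\in N\cap W_k$ with $x=(1+c')z+Ja'z$, where
$a'\in\fh$ and $a',c'=o(1)$.}

The operator $D'=\frac d{dt}-\lambda'dX_\eps(p')-\xi'$ differs from $D$ by an
operator of norm $o(1)$. For $\eta\in\fh$ we have $D'(\eta p')=[\eta,\xi']p'$.
So $\fh p'$ is an invariant subspace of $D'$ on which all eigenvalues are
$o(1)$. It therefore lies in the range of the spectral projection of $D'$ for
a fixed small disc about $0$. That projection converges to $Q$ in norm. Hence
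$\|\eta w'\|\le o(1)\|\eta p'\|$, and so $\|\eta w'\|\le o(1)|\eta x|$ for all
$\eta\in\fh$.

We now apply Lemma~\ref{key}(i) to the group $H$ at the point $x$, regarding
$w'$ as an element of $L^2([0,\tau],dt/\tau;V)$. Averaging the identity
$\la\eta p',Jp'\ra=0$ over $[0,\tau]$ gives $B_x(x,Jx)=-B_x(w',Jw')$. So
$B_x(x,Jx)$ is $o(1)$ in the norm $\|a\|_x=|a|+[ax]_x$.

Consider the space of those $a\in\fh$, orthogonal to $\fh_x$, for which this
norm is finite. The identity $\eta ay=a\eta y+[\eta,a]y$ gives
$[ay]_x\le C\|a\|_x[y]_x$. Put $y=(1+Ja)\inv x$. Then $B_x(y,Jy)$ is a power
series in $a$, convergent on a ball in this space, with radius and bounds
independent of $n$. Its constant term is $o(1)$ and its linear term is $2a$.
By the contraction principle it vanishes for some $a=o(1)$.

For this $a$, the element $\Phi(y)$ is orthogonal to $\fh$. But $y\in W_k$,
so $\Ad_k\Phi(y)=\Phi(\phi_\tau y)=\Phi(y)$, that is, $\Phi(y)\in\fh$. Hence
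$y\in Z_\tau$. Since $q(y)\to1$, we can take $z=y/\sqrt{q(y)}$.

\smallskip
\emph{Step 2: $p'$ is the curve $p(t)=u(\phi_tz)$, and $\delta(z)=0$.}

Let $a,c,\xi,\lambda,\delta$ denote the values at $z$. Since $\phi_\tau z=kz$,
we have $p\in\Lambda$, $a,\xi\in\fh$ and $\delta\in W_k$. Also
$(Qp)(0)=(1+c)z+Jaz$. Put $e=p'-p$ and
\[
\Delta=\|e\|+|(\xi'-\xi)z|+|\lambda'-\lambda| .
\]
Since $\Lip(u-\iota)=o(1)$, for every $\eta\in\fk$ we have
\begin{equation}\label{close}
\|\eta p-\eta\phi_tz\|\le o(1)|\eta z| .
\end{equation}
Subtract \eqref{ode} from \eqref{given}, write
$\xi'p'-\xi p=\xi'e+(\xi'-\xi)p$, and use \eqref{close}. This gives
\[
De=\phi_t\big((\lambda'-\lambda)Az+(\xi'-\xi)z-\delta\big)+o(\Delta).
\]
Applying $1-Q$ we get $\|(1-Q)e\|=o(\Delta)$. Applying $Q$ we see that the
vector in parentheses is $o(\Delta)$. Pair that vector first with
$\omega(z,\cdot)$ and then with $\la(\xi'-\xi)z,\cdot\ra$. By
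\eqref{transverse} and \eqref{perp}, we find in turn that
$\lambda'-\lambda$, $(\xi'-\xi)z$ and $\delta$ are $o(\Delta)$.

It remains to estimate $(Qe)(0)=(c'-c)z+J\eta z$, where $\eta=a'-a=o(1)$. By
\eqref{means} and \eqref{given}, the function
\[
\Phi^\eta(p')-\Phi^\eta(p)=\omega(e,\eta p)+\Phi^\eta(e)
\]
has mean zero. The mean of $\omega(e,\eta\phi_tz)$ is $-|\eta z|^2$. So
\eqref{close} gives $|\eta z|^2\le o(\Delta)|\eta z|+o(\Delta^2)$, and hence
$\eta z=o(\Delta)$. Similarly $h_\eps(p')-h_\eps(p)$ has mean zero, which
gives $2(c'-c)+\omega(J\eta z,Az)=o(\Delta)$. Thus $c'-c=o(\Delta)$.

Altogether $\Delta=o(\Delta)$. So for large $n$ we have $\Delta=0$ and
$\delta=0$. In particular $x_n/\eps_n=u(z)$ with $z\in\cC$.
\end{proof}

\subsection*{Realizing a given function}

\begin{proof}[Proof of Theorem~\ref{linear}(c)]
Extend $f$ to a $\hK$-invariant smooth function on $W\smallsetminus\{0\}$
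which is homogeneous of degree zero and vanishes outside a closed subcone of
$\{q>0\}\cup\{0\}$. Near the origin put
\begin{equation}\label{model}
h(x)=q(x)+e^{-1/q(x_W)}f(x_W),
\end{equation}
where the second term is understood to be zero when $q(x_W)\le0$. This term
is smooth and flat at $0$.

The field $X_\eps$ is tangent to $W$ and is $\hK$-equivariant on it. Set
$w=0$ and $a=0$ in \eqref{system}. Then $\Theta=\Pi\Theta$ and $\Phi(u)=0$,
so the first and fourth equations hold. The other three can be solved for
$c,\xi,\lambda$ by the implicit function theorem. By uniqueness, the solution
of \eqref{system} has $u=(1+c)\iota$ and $\delta=-\Theta$.

By \eqref{transverse} and \eqref{perp}, $\delta(z)$ vanishes if and only if
it lies in $\fk z+\R Az$. This happens if and only if $X_\eps(u(z))$ lies in
that space. But $X_\eps(u(z))$ is the sum of a multiple of $Az$ and a positive
multiple of $X_f(z)$. Now apply \eqref{crit}.
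\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and \ref{moser}]
Take $\eps=\sqrt E$. The map $u_\eps$ is an equivariant embedding. So by
Theorem~\ref{linear}(a), the map $\eps u_\eps$ identifies $\cC_\eps/\hK$ with
a space of periodic orbits of energy $E$. If $\sigma(z)$ denotes the minimal
period of $z$ for the reduced linear flow, then the orbit corresponding to
$z$ has minimal period $\lambda_\eps(z)\sigma(z)$.

If no $\rho$ and $\mathcal U$ had the property required in
Theorem~\ref{moser}, we would get a sequence contradicting
Theorem~\ref{linear}(b). Together with part (c), this proves
Theorem~\ref{moser}.

Now suppose that $q$ is positive on $Z\smallsetminus\{0\}$, and use the same
$W$ for all $\tau$. Since $\hK$ has finitely many orbit types, $\sigma$ takes
finitely many values on the periodic points, and these values are positive by
\eqref{transverse}. Sort them into classes of mutually commensurable numbers,
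and let $\tau_j$ be the least common multiple of the $j$th class. Then
$\cL(q)$ is the disjoint union of the spaces $\cL_{\tau_j}$. Put
$P_0=1+\max\tau_j$, and apply Theorem~\ref{linear} to each $\tau_j$. For small
$E$ the resulting families of orbits are disjoint, because the compact sets
$N_{\tau_j}$ are disjoint. Their minimal periods are less than $P_0$.

We claim that for small $E$ these families exhaust $\cN_h(E,P)$. Otherwise
there are further orbits with energies $E_n\to0$ and minimal periods
$t_n\le P$. They converge to the origin, since $q$ is positive on
$Z\smallsetminus\{0\}$. Along a subsequence, suitable integer multiples of
$t_n$ converge to some $\tau\in[P,2P]$. By Theorem~\ref{linear}(b) for this
$\tau$, along a further subsequence $t_n$ converges to one of the values of
$\sigma$. So a multiple of $t_n$ converges to some $\tau_j$, and this
contradicts Theorem~\ref{linear}(b) for $\tau_j$. This proves part (1) of
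Theorem~\ref{main}.

Part (2) follows because the single Hamiltonian \eqref{model} serves for all
the $\tau_j$ at once.
\end{proof}

\subsection*{Estimates for $\nu(q)$}

We finish by comparing $\nu(q)$ with the dimension of $V_0$ and with the
number $\nu_0$ of \cite{L}. The category of a point is taken to be $1$.

\begin{proposition}\label{last}
Consider invariant quadratic forms $q$ which are positive on
$Z\smallsetminus\{0\}$.
\begin{enumerate}
\item If $S$ is a stratum of $V_0$, then every smooth function on $\cL(q)$
has at least $\frac12\dim S$ critical points in the closure of $S$.
Consequently $\nu(q)\ge\frac12\dim V_0$ and $\nu(q)\ge\nu_0$.
\item For every $d\ge18$ there is a representation of a compact abelian group
with $\dim V_0=6$ and $\nu_0=1$ such that $\nu(q)\ge d-17$ for every $q$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By the Kempf--Ness theorem, $V_0$ is the affine quotient
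$W/\!/K^\C$, and $X=\overline S$ is a $T^\C$-invariant subvariety of complex
dimension $\frac12\dim S$ (see \cite{Sch}).

Let $g$ be a nonzero homogeneous invariant holomorphic polynomial of degree
$r>0$ with $g\circ\phi_t=e^{i\kappa t}g$. At a maximum $z$ of $|g|$ on the
unit sphere we have $dg(z)y=rg(z)\big(\la z,y\ra+i\omega(z,y)\big)$. Taking
$y\in\fk z$ shows that $z\in Z$. Taking $y=Az$ then gives $\kappa=2rq(z)>0$.
So all nonconstant eigenfunctions of the flow have positive frequency.

Let $X_j$ be the fixed set of $\phi_{\tau_j}$ in $X$, and let
$d_j=\dim_\C X_j$. Frequency defines a positive grading on the coordinate
ring of $X_j$. Hence $(X_j\smallsetminus\{0\})/\C^*$ is a projective variety
of dimension $d_j-1$. This variety and the part of $\cL_{\tau_j}$ lying in $X$
are both homotopy equivalent to $(X_j\smallsetminus\{0\})/S^1$. So, if
$d_j>0$, that part of $\cL_{\tau_j}$ has a cohomology class of degree two
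whose $(d_j-1)$st power is nonzero. Every smooth function has a
gradient-like flow preserving the strata, constructed like $\psi_s$ in the
proof of Lemma~\ref{smooth}. By Liusternik--Schnirelman theory, the function
has at least $d_j$ critical points in this part.

It remains to see that $\sum d_j\ge\dim_\C X$. On each $X_j$ choose $d_j$
eigenfunctions of the flow whose only common zero is the vertex, and extend
them to eigenfunctions on $X$. The common zero set $X'$ of all these
functions is $T^\C$-invariant. A circle in $T$ with generator close to a
multiple of $A$ grades its coordinate ring positively. If $X'\ne\{0\}$,
Borel's fixed point theorem, applied to the associated projective variety,
gives a one-dimensional $T^\C$-orbit in $X'$. Its points are periodic, so they
lie in some $X_j$, which is impossible. Thus $X'=\{0\}$, and Krull's theorem
gives the inequality.

Finally, $\nu_0$ is the sum of the categories of the spaces $B$ obtained by
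dividing the closed strata of the link of $V_0$ by the circle of scalars. Let
$S$ be the stratum of $V_0$ corresponding to $B$, and $H$ its isotropy group.
Then $B$ is the geometric invariant theory quotient of $\mathbb P(V^H)$ by the
normalizer of $H$. It is a normal unirational projective variety of dimension
$\frac12\dim S-1$. A resolution of $B$ is simply connected \cite{Se}, and
hence so is $B$. A simply connected complex of real dimension $2n$ has
category at most $n+1$, so the category of $B$ is at most $\frac12\dim S$.
Distinct closed strata are disjoint, and therefore $\nu(q)\ge\nu_0$.

(2) Let $V=\C^d$. Let $K$ be the kernel of the homomorphism $T^d\to T^3$
which sends the $i$th basis vector to $v_i=(1,i,i^2)$. Then $\dim V_0=6$. A
point $z$ lies in $Z$ exactly when $\frac12|z_i|^2=y(i)$ for some polynomial
$y$ of degree at most $2$. The polynomials which occur form a cone with edges
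\[
y_i(s)=(s-i)(s-i-1)\quad(1\le i<d),\qquad y_0(s)=(s-1)(d-s).
\]
Each pair $v_i,v_{i+1}$ extends to a basis of $\Z^3$, while $v_1,v_d$ does
not. So the link has exactly one closed stratum, namely the circle over the
edge $y_0$. Hence $\nu_0=1$.

A nonzero polynomial of degree at most $2$ has at most two zeros. It follows
that the only invariant quadratic forms are $q=\frac12\sum a_i|z_i|^2$. On $Z$
we have $q=\alpha(y)$, where $\alpha(y)=\sum a_iy(i)$. The numbers
$\kappa(i)=\alpha(y_i)$, $1\le i<d$, are positive. They are the values of a
polynomial $\kappa$ of degree exactly $2$, whose leading coefficient is
$\alpha(1)>0$.

A point of $V_0$ over $y$ is fixed by $\phi_t$ if and only if
$t\alpha(y')\in2\pi\Z$ for every integer polynomial $y'$ of degree at most $2$
which vanishes at the zeros of $y$ in $\{1,\dots,d\}$. So over the edge $y_i$
there is a periodic orbit of minimal period $2\pi/\kappa(i)$. For
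$2\le i\le d-2$, another nearby orbit on the same level can have this period
only if one of the ratios $\kappa(i\pm1)/\kappa(i)$ is an integer.

At most $12$ integers are at distance less than $3$ from a complex root of
$\kappa$. For all other $i$ both ratios lie in $(0,16/9]$, and one of them
equals $1$ for at most two values of $i$. So at least $d-17$ of these orbits
are isolated points of their strata in $\cL(q)$. They are critical for every
smooth function.
\end{proof}

\begin{remark}
For an exact value, let $K$ be a finite noncyclic subgroup of $SU(2)$ acting
on $V=\C^2$. Then $q$ is a multiple of $|z|^2$, and $\cL(q)=\C P^1/K$ is a
sphere with three cone points. Each cone point is a stratum. A height
function on the quotient Riemann sphere with its extrema at two of them has no
critical points except the three cone points. Thus the least number of normal
modes is exactly $3$, whereas $\nu_0=\frac12\dim V_0=2$.
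\end{remark}

\end{document}
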